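\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Su}{\mathcal{S}}
\DeclareMathOperator{\ax}{ax}
\DeclareMathOperator{\UBP}{UBP}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Id}{Id}

\title{The Lipschitz stability of the medial axis under ambient diffeomorphisms has a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the following theorem of Dal Poz Kou\v{r}imsk\'a, Lieutier, and Wintraecken: If a closed set in $\R^d$ contains its bounding sphere, then a $C^{1,1}$ diffeomorphism that preserves this sphere and is close to the identity moves the medial axis, in the Hausdorff distance, by an amount at most linear in its distance to the identity. The original proof rests on two theorems of Federer and on estimates of angles. Ours consists of one maximization and one Taylor expansion. It needs fewer assumptions and gives smaller constants.
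\end{abstract}

\section{Introduction}

The \emph{medial axis} $\ax(\Su)$ of a closed set $\Su\subseteq\R^d$ consists of the points that have more than one closest point in $\Su$. Its distance to $\Su$ is the \emph{reach}. In \cite{Federer}, Federer bounded how much the reach can decrease under a $C^{1,1}$ diffeomorphism $F$ of $\R^d$. Chazal and Soufflet \cite{ChazalSoufflet} showed that the whole medial axis is Hausdorff stable when $\Su$ and $F$ are of class $C^2$. Dal Poz Kou\v{r}imsk\'a, Lieutier, and Wintraecken \cite{KLW} then gave an explicit bound for $C^{1,1}$ diffeomorphisms and arbitrary closed sets that contain their bounding sphere.

In this paper we give a simpler proof of their theorem. We show (Theorem~\ref{thm:main}) that
\[
d_H\bigl(\ax(\Su),\ax(F(\Su))\bigr)\le \varepsilon_1+r\varepsilon_2+r(L^2-1)+r^2K .
\]
Here $r$ is the radius of the bounding sphere, $L$ is a Lipschitz constant for $F$ and $F^{-1}$, $K$ is one for $DF$, and $\varepsilon_1,\varepsilon_2$ bound the distances from $F$ and $DF$ to the identity. Every assertion of the main theorem of \cite{KLW} follows, including those on the radii and centres of individual balls (Corollary~\ref{cor:KLW}).

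\paragraph{Contribution and related work}
From \cite{KLW} we keep the idea of matching a maximal empty ball of $\Su$ with the maximal empty ball of $F(\Su)$ that has the corresponding tangent hyperplane. Our proof is simpler in three ways.

Firstly, it does not use the reach. In \cite{KLW} the radii of the two balls are compared by applying Federer's theorem on the reach \cite[Theorem 4.19]{Federer} to two distorted spheres, the second time within an argument by contradiction. We write the reciprocal of each radius as a supremum of quotients. One Taylor expansion then gives the upper and the lower bound together.

Secondly, it does not use angles. The normals $u,u'$ of the two balls satisfy a linear relation $(D_pF)^tu'=\alpha u$. This relation reduces the distance between the centres to the number $\alpha\rho'-\rho$, where $\rho,\rho'$ are the radii, and this is exactly the number that the Taylor expansion controls. This observation replaces the angle bound, the law of cosines, and the optimization over the radius in \cite{KLW}. It also removes the smallness assumptions on $K$ and $\varepsilon_2$, and the need for a Lipschitz bound on $D(F^{-1})$.

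Thirdly, it uses nothing beyond calculus. The second result of Federer on which \cite{KLW} relies is that centres of maximal empty balls lie in the closure of the medial axis \cite[Theorem 4.8(6)]{Federer}. Federer obtains it by integrating the gradient of the distance function. We prove it by maximizing one function.

The tools themselves are classical. The supremum formula (Lemma~\ref{lem:formula}) is the proximal normal inequality of nonsmooth analysis \cite[Chapter 1]{CLSW}, and a directional form of \cite[Theorem 4.18]{Federer}. Inserting a Taylor expansion into such an inequality is also the idea behind Federer's theorem on the reach. A lower bound on the radius like ours is derived from that theorem in \cite[Corollary 3.3]{Lew} as well. The maximization in Lemma~\ref{lem:centres} is a sup-convolution \cite{LasryLions}, used in the manner of the variational proofs that Chebyshev sets are convex; see the survey \cite{FletcherMoors}.

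A later version \cite{KLW2} of \cite{KLW} also treats non-compact sets at bounded Hausdorff distance from $\R^d$, and localizes the statement. Theorem~\ref{thm:main} covers such sets too, but our comparisons of proofs and constants refer to \cite{KLW}. For qualitative continuity and semicontinuity results in Riemannian manifolds, see \cite{BIP,BDD}.

\paragraph{Motivation}
Stability bounds tell us how far the medial axis of a distorted image can be from the true one. For this purpose it helps to have a bound in which each kind of distortion contributes its own term, and whose proof is quick to check.

\paragraph{Outline}
Section~\ref{sec:prelim} contains the definitions and two lemmas about a single closed set. We prove the stability theorem in Section~\ref{sec:main}, and express it in terms of a Banach norm in Section~\ref{sec:Banach}. We end with two questions.

\section{Preliminaries: The projection range and maximal empty balls}\label{sec:prelim}

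Let $\Su\subseteq\R^d$ be closed and non-empty. We write $d(x,\Su)$ for the distance from $x$ to $\Su$, and $\pi_\Su(x)$ for the set of points of $\Su$ at which it is attained. Thus $\ax(\Su)=\{x\mid \#\pi_\Su(x)>1\}$. The closed ball with centre $c$ and radius $\rho$ is $B(c,\rho)$, the operator norm is $\|\cdot\|$, and the transpose of $A$ is $A^t$. The Hausdorff distance $d_H$ depends only on the closures of its arguments, and we set $d_H(\emptyset,\emptyset)=0$.

We use the terminology of \cite{KLW}.

\begin{definition}[Projection range, maximal empty ball]\label{def:range}
The \emph{projection range} of a point $p\in\Su$ and a unit vector $u$ is
\[
\rho_\Su(p,u)=\sup\{\lambda\ge0\mid \pi_\Su(p+\lambda u)=\{p\}\}.
\]
The pairs $(p,u)$ whose range $\rho=\rho_\Su(p,u)$ is positive and finite form the set $\UBP(\Su)$ of \emph{unit back projection vectors}. The \emph{maximal empty ball} of such a pair is $B(p+\rho u,\rho)$, and its centre is denoted by $\pi_{\ax,\Su}(p,u)$.
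\end{definition}

\paragraph{Dense sets and the bounding sphere}
We call $\Su$ \emph{$r$-dense} if $d(x,\Su)\le r$ for all $x\in\R^d$. All projection ranges of such a set are at most $r$. We say that $\Su$ has \emph{bounding sphere} $\partial B$ if $B$ is a closed ball with $\partial B\subseteq\Su\subseteq B$. The second situation reduces to the first.

\begin{remark}\label{rem:sphere}
Let $\Su$ have a bounding sphere $\partial B$ of radius $r$. Then $\widehat\Su=\Su\cup(\R^d\setminus B)$ is closed and $r$-dense, and has the same $\ax$, $\UBP$, and $\pi_{\ax}$ as $\Su$.

Indeed, a point of $B$ has the same closest points in both sets. A point outside $B$ has just one in each: itself in $\widehat\Su$, and its radial projection onto $\partial B$ in $\Su$. So the medial axes agree. The projection ranges agree too, except along the outer normals of $\partial B$, where they drop from $\infty$ to $0$. At the added points all ranges are $0$.

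A homeomorphism $F$ of $\R^d$ with $F(\partial B)=\partial B$ preserves the only bounded component of $\R^d\setminus\partial B$. Hence $F(\Su)$ also has bounding sphere $\partial B$, and $F(\widehat\Su)=\widehat{F(\Su)}$.
\end{remark}

\paragraph{Radii and centres of maximal empty balls}
In the next two lemmas $\Su$ is closed and $r$-dense. We use the convention $1/0=\infty$.

\begin{lemma}[Radii]\label{lem:formula}
Let $p\in\Su$, let $u$ be a unit vector, and let $\rho=\rho_\Su(p,u)$. Then $p\in\pi_\Su(p+\rho u)$, and
\[
\frac1\rho=\sup_{q\in\Su\setminus\{p\}}k(q),\qquad\text{where}\quad k(q)=\frac{2\langle u,q-p\rangle}{|q-p|^2}.
\]
\end{lemma}

\begin{proof}
For $\lambda>0$ and $q\in\Su\setminus\{p\}$ we have
\begin{equation}\label{eq:power}
|p+\lambda u-q|^2-\lambda^2=|q-p|^2\,\bigl(1-\lambda k(q)\bigr).
\end{equation}
So $\pi_\Su(p+\lambda u)=\{p\}$ if and only if $k(q)<1/\lambda$ for all $q$, which gives the formula. The first claim is trivial if $\rho=0$, and otherwise follows from \eqref{eq:power} with $\lambda=\rho$.
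\end{proof}

\begin{lemma}[Centres]\label{lem:centres}
If $c\in\ax(\Su)$, $p\in\pi_\Su(c)$, and $u=(c-p)/|c-p|$, then $(p,u)\in\UBP(\Su)$ and $c=\pi_{\ax,\Su}(p,u)$. Moreover,
\[
\ax(\Su)\subseteq\pi_{\ax,\Su}(\UBP(\Su))\subseteq\overline{\ax(\Su)}.
\]
\end{lemma}

\begin{proof}
For the first claim, take $\lambda=|c-p|$ in \eqref{eq:power}. We find that $k\le1/\lambda$, with equality at any other closest point of $c$. Hence $\rho_\Su(p,u)=\lambda$. This also proves the first inclusion.

For the second inclusion, let $(p,u)\in\UBP(\Su)$ have range $\rho$, and put $c=p+\rho u$. Fix $t\in(0,1)$. Since $d(\cdot,\Su)\le r$, the function
\[
g(x)=t\,d(x,\Su)^2-|x-c|^2
\]
attains its maximum over $\R^d$ at some point $x$. From $g(x)\ge g(c)\ge0$ we get $|x-c|\le r\sqrt t$. As $t$ can be arbitrarily small, it suffices to show that $x\in\ax(\Su)$.

Suppose instead that $\pi_\Su(x)=\{y\}$. Given $h\in\R^d$ and $s>0$, pick $y_s\in\pi_\Su(x+sh)$. As $s\to0$, the points $y_s$ stay bounded and can accumulate only in $\pi_\Su(x)$, so they tend to $y$. Because $d(x,\Su)\le|x-y_s|$,
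\[
0\ge g(x+sh)-g(x)\ge 2s\,\langle h,\;t(x-y_s)-(x-c)\rangle-(1-t)s^2|h|^2 .
\]
Divide by $s$ and let $s\to0$. Since $h$ is arbitrary, we obtain $x-c=t(x-y)$. In particular, $c$ lies on the segment from $x$ to $y$. As $p\in\pi_\Su(c)$,
\[
|x-p|\le|x-c|+|c-p|\le|x-c|+|c-y|=|x-y|,
\]
and therefore $y=p$. But then $x=p+\frac{\rho}{1-t}u$ and $\pi_\Su(x)=\{p\}$, which contradicts the definition of $\rho$.
\end{proof}

\section{Stability of maximal empty balls and of the medial axis}\label{sec:main}

We first fix the setting. The constants $L$ and $K$ are called $L_F$ and $L_{DF}$ in \cite{KLW}.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item The map $F$ is a $C^1$ diffeomorphism of $\R^d$. Both $F$ and $F^{-1}$ are $L$-Lipschitz, so that $L\ge1$, and $DF$ is $K$-Lipschitz.
\item The set $\Su$ is closed. Either it has a bounding sphere of radius $r$ that $F$ maps onto itself, or both $\Su$ and $F(\Su)$ are $r$-dense.
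\end{itemize}
\end{assumption}

Given $p\in\Su$ and a unit vector $u$, we put $p'=F(p)$ and $A=D_pF$. There is a unique unit vector $u'$ such that
\begin{equation}\label{eq:normal}
A^tu'=\alpha u\qquad\text{for some }\alpha>0 .
\end{equation}
Since $\|A\|,\|A^{-1}\|\le L$, we have $1/L\le\alpha\le L$. For fixed $p$, the map $u\mapsto u'$ is a bijection of the unit sphere. Geometrically, $\langle u',Ah\rangle=\alpha\langle u,h\rangle$ for all $h$, so $u'$ is the unit normal of the hyperplane $A(u^\perp)$ on the side of $Au$. It is therefore the vector $u'$ of \cite{KLW}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the map $(p,u)\mapsto(p',u')$ is a bijection from $\UBP(\Su)$ to $\UBP(F(\Su))$. The maximal empty balls $B(c,\rho)$ and $B(c',\rho')$ of corresponding pairs satisfy
\begin{equation}\label{eq:radius}
\rho'\ge\frac{\rho}{L^3+\rho KL^2}\qquad\text{and, if }\rho KL<1,\qquad \rho'\le\frac{L^3\rho}{1-\rho KL}.
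\end{equation}
Suppose in addition that $|F(x)-x|\le\varepsilon_1$ and $\|D_xF-\Id\|\le\varepsilon_2$ for all $x\in\R^d$, and put
\[
C=\varepsilon_1+r\varepsilon_2+r(L^2-1)+r^2K .
\]
Then $|c'-c|\le C$ and $d_H\bigl(\ax(\Su),\ax(F(\Su))\bigr)\le C$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:sphere} we may assume that $\Su$ and $F(\Su)$ are $r$-dense. Take any $p\in\Su$ and any unit vector $u$, and let $\rho=\rho_\Su(p,u)$ and $\rho'=\rho_{F(\Su)}(p',u')$. Both lie in $[0,r]$. Let $k$ and $k'$ be the corresponding quotients of Lemma~\ref{lem:formula}.

\emph{The radii.} For $q\in\Su\setminus\{p\}$ and $q'=F(q)$, Taylor's formula gives
\[
|q'-p'-A(q-p)|\le\tfrac K2|q-p|^2 .
\]
We take the inner product of the vector on the left with $2u'/|q-p|^2$ and use \eqref{eq:normal}:
\[
\bigl|\sigma(q)\,k'(q')-\alpha\,k(q)\bigr|\le K,\qquad\text{where}\quad\sigma(q)=\frac{|q'-p'|^2}{|q-p|^2}\in[L^{-2},L^2].
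\]
Now take suprema over $q$, noting that $q'$ runs through all of $F(\Su)\setminus\{p'\}$. By Lemma~\ref{lem:formula}, $\sup k=1/\rho$ and $\sup k'=1/\rho'$. The latter is positive, so $\sup\sigma k'$ lies between $L^{-2}/\rho'$ and $L^2/\rho'$. Hence
\begin{equation}\label{eq:key}
\frac{1}{L^2\rho'}-K\;\le\;\frac{\alpha}{\rho}\;\le\;\frac{L^2}{\rho'}+K .
\end{equation}
In particular, $\rho>0$ if and only if $\rho'>0$, which proves the claim about the bijection. Assume from now on that both are positive. The bounds \eqref{eq:radius} follow by using $\alpha\le L$ in the first inequality of \eqref{eq:key} and $\alpha\ge1/L$ in the second.

\emph{The centres.} Multiply \eqref{eq:key} by $\rho\rho'$ and subtract $\rho$. Since $1-L^{-2}\le L^2-1$, we get
\[
|\alpha\rho'-\rho|\le(L^2-1)\rho+K\rho\rho' .
\]
On the other hand, $c=p+\rho u$ and $c'=p'+\rho'u'$, so \eqref{eq:normal} gives
\[
c'-c=(p'-p)+\rho'(\Id-A^t)u'+(\alpha\rho'-\rho)u .
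\]
Therefore $|c'-c|\le\varepsilon_1+\rho'\varepsilon_2+(L^2-1)\rho+K\rho\rho'\le C$.

\emph{The medial axes.} Because the correspondence is a bijection, the sets of centres of maximal empty balls of $\Su$ and of $F(\Su)$ are at Hausdorff distance at most $C$. By Lemma~\ref{lem:centres}, these sets have the same closures as $\ax(\Su)$ and $\ax(F(\Su))$.
\end{proof}

To confirm that nothing is lost, we recover the original statement with its original constants.

\begin{corollary}[{Main theorem of \cite[Section 3]{KLW}}]\label{cor:KLW}
Under Assumption~\ref{ass}, let $c\in\ax(\Su)$, $p\in\pi_\Su(c)$, $\rho=|c-p|$, and $u=(c-p)/\rho$. Then $F(\Su)$ has a maximal empty ball $B(c',\rho')$ with inner normal $u'$ at $p'=F(p)$. This ball is tangent to $p'+D_pF(u^\perp)$. It is also weakly tangent to $F(\Su)$, which means that $\langle u',w\rangle\le0$ for every limit $w$ of directions $(q'-p')/|q'-p'|$ with $q'\to p'$ in $F(\Su)$. Its radius satisfies
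\[
\frac{\rho}{L^3+\rho KL^2}\le\rho'\le\frac{L^3\rho}{1-\rho KL^2},
\]
where the upper bound applies whenever its denominator is positive. If $|F(x)-x|\le\varepsilon_1$ and $\|D_xF-\Id\|\le\varepsilon_2<1$ for all $x$, then both $|\pi_{\ax,\Su}(p,u)-\pi_{\ax,F(\Su)}(p',u')|$ and $d_H(\ax(\Su),\ax(F(\Su)))$ are at most
\[
C_L=2r\sqrt{1+M^2-2M\sqrt{1-\varepsilon_2^2}}+\varepsilon_1,\qquad\text{where}\quad M=L^3(1+4rKL^2).
\]
\end{corollary}

\begin{proof}
By Remark~\ref{rem:sphere} and Lemma~\ref{lem:centres}, $B(c,\rho)$ is the maximal empty ball of $(p,u)$. Theorem~\ref{thm:main} provides $B(c',\rho')$ and, as $L\ge1$, the bounds on $\rho'$. The first tangency is \eqref{eq:normal}. The second follows from $\langle u',q'-p'\rangle\le|q'-p'|^2/(2\rho')$, which holds on $F(\Su)$ by Lemma~\ref{lem:formula}.

It remains to check that $C\le C_L$. With $\gamma=\sqrt{1-\varepsilon_2^2}\le1$ we have $1+M^2-2M\gamma=(M-\gamma)^2+\varepsilon_2^2$. The square root of this number is at least $\varepsilon_2$, and also at least $M-\gamma\ge L^2-1+rK$. Adding these two bounds gives $C\le C_L$.
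\end{proof}

The statement in \cite{KLW} further assumes that $rKL^2\le1/2$ and that $D(F^{-1})$ is $K$-Lipschitz. We have used neither.

\section{Measuring the deviation from the identity by a Banach norm}\label{sec:Banach}

Let $\Su$ be a closed set with a bounding sphere $\partial B$ of radius $r$. As in \cite[Section 4]{KLW}, let $\mathcal U$ be the space of $C^{1,1}$ maps $\varphi\colon\R^d\to\R^d$ that vanish outside $B$, with norm $\Lip(D\varphi)$. Each point of $B$ is within distance $r$ of $\partial B$, where $\varphi$ and $D\varphi$ vanish. Thus, for all $x$,
\begin{equation}\label{eq:norms}
\|D_x\varphi\|\le r\Lip(D\varphi),\qquad|\varphi(x)|\le\tfrac12r^2\Lip(D\varphi).
\end{equation}

\begin{theorem}\label{thm:Banach}
Let $F=\Id+\varphi$ be a diffeomorphism with inverse $\Id+\tilde\varphi$, where $\varphi,\tilde\varphi\in\mathcal U$, and let $\varepsilon=\max(\Lip(D\varphi),\Lip(D\tilde\varphi))$. Then
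\[
d_H\bigl(\ax(\Su),\ax(F(\Su))\bigr)\le\tfrac92r^2\varepsilon+r^3\varepsilon^2 .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:norms}, Theorem~\ref{thm:main} applies with $\varepsilon_1=\frac12r^2\varepsilon$, $\varepsilon_2=r\varepsilon$, $L=1+r\varepsilon$, and $K=\varepsilon$.
\end{proof}

The bound stated in \cite{KLW} is $(1+\sqrt{50})r^2\varepsilon+\mathcal O(r^3\varepsilon^2)$, for $r\varepsilon\le1/4$. Since $\Su$ is arbitrary, Theorem~\ref{thm:Banach} also compares two diffeomorphisms with each other.

\begin{corollary}\label{cor:Lip}
For $i=1,2$, let $F_i=\Id+\varphi_i$ with $\varphi_i\in\mathcal U$ and $r\Lip(D\varphi_i)\le1/4$. Then
\[
d_H\bigl(\ax(F_1(\Su)),\ax(F_2(\Su))\bigr)\le14\,r^2\Lip(D\varphi_2-D\varphi_1).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:norms}, $\Lip(\varphi_i)\le1/4$, so $F_i$ is a $C^1$ diffeomorphism with a $\frac43$-Lipschitz inverse. For $G=F_1^{-1}$, the identity $D_xG-D_yG=D_xG\,(D_{G(y)}F_1-D_{G(x)}F_1)\,D_yG$ gives $\Lip(DG)\le(\frac43)^3\frac1{4r}$. Put $\psi=\varphi_2-\varphi_1$ and $\eta=\Lip(D\psi)\le\frac1{2r}$. Then $F_2\circ G=\Id+\psi\circ G$, where $\psi\circ G$ vanishes outside $B$ and
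\[
\Lip\bigl(D(\psi\circ G)\bigr)\le(\tfrac43)^2\eta+r\eta\Lip(DG)\le\tfrac{64}{27}\eta .
\]
Exchanging $F_1$ and $F_2$ gives the same bound for the inverse of $F_2\circ G$. Theorem~\ref{thm:Banach}, applied to $F_1(\Su)$ and $F_2\circ G$, bounds the distance by $(\frac92+\frac{32}{27})\frac{64}{27}r^2\eta\le14r^2\eta$.
\end{proof}

\section{Conclusion and future work}

Once the medial axis is replaced by the set of centres of maximal empty balls, its stability follows from the single estimate \eqref{eq:key}. We leave two questions open. The first is to find the best constant in Theorem~\ref{thm:Banach}; we do not claim that it is $9/2$. The second is whether our argument helps with the Riemannian version conjectured in \cite{KLW}. This would require a substitute for the Euclidean identity \eqref{eq:power}.

\end{document}
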